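\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\boxto}{\mathrel{\Box\mkern-4mu\mathord{\rightarrow}}}
\newcommand{\diamondto}{\mathrel{\Diamond\mkern-4mu\mathord{\rightarrow}}}
\newcommand{\IntCK}{\mathsf{IntCK}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\pO}{\mathsf{O}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pR}{\mathsf{R}}

\begin{document}

\title{A short proof that basic intuitionistic conditional logic is intuitionistically complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov proved that the standard translation faithfully embeds the conditional logic $\IntCK$ into first-order intuitionistic logic, modulo a theory of objects and sets. We give a short proof of this theorem, for arbitrary sets of premises and conclusions, which uses no proof system, canonical model or compactness argument. Every model of $\IntCK$ is turned directly into a first-order Kripke model whose nodes form a tree and whose objects are maps from that tree into the given model. The resulting model has a constant domain, so the embedding is also faithful for the logic of constant domains.
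\end{quote}
\begin{quote}
{\bf Keywords.} conditional logic, intuitionistic logic, standard translation, strong completeness, constant domains
\end{quote}

\section{Introduction}

Our aim is to explain why two ways of making Chellas's conditional logic \cite{chellas} intuitionistic lead to the same result. One may add an intuitionistic preorder to its models and tie it to the accessibility relations by two confluence conditions. Or one may keep the classical truth conditions, express them by a \emph{standard translation} $ST$ over a first-order theory $Th$, and reason about them intuitionistically.

Intuitionistic logics of the would-conditional were studied by Weiss \cite{weiss} and by Ciardelli and Liu \cite{cl}. Olkhovikov \cite{olk} introduced $\IntCK$, which also has a might-conditional, and proved that the two routes agree on it. This is the main theorem of \cite{olk}. Later work includes a Nelsonian analogue, also obtained by means of Kripke sheaves \cite{olk2}, and a nested sequent calculus for $\IntCK$ \cite{dg}. The corresponding fact about the modal logic $\mathsf{IK}$ of \cite{fs} is older; see the model-theoretic argument of Ewald \cite{ewald} and the proof-theoretic one of Simpson \cite[Ch.~5]{simpson}.

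The only proof of Olkhovikov's theorem known to us is the original one. It begins with a completeness theorem for a Hilbert system. One direction then follows by compactness and by deriving the translations of the axioms. For the other, the canonical model is unravelled into paths, local and global choice functions on these paths are constructed, and finite sequences of global choice functions become the nodes of a Kripke sheaf.

We dispense with all of these steps. The two confluence conditions say precisely that each accessibility relation is a bisimulation of the preorder with itself. We therefore take a wide tree as the first-order frame. The objects are the maps from this tree into the given model which realize every step along the preorder sufficiently often. Accessibility between such maps is defined pointwise. A single recursion on the tree (Lemma~\ref{L:lift}) shows that objects have all the successors they should have, and the rest is a comparison of truth conditions.

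Several ingredients are borrowed. The theory $Th$ and the translation are those of \cite{olk}, and our Lemma~\ref{L:codes} reproves two auxiliary facts from there. The easy direction adapts the passage from first-order to birelational models in \cite[Section 8.1.1]{simpson}; see also \cite{gms}. Mapping a wide tree onto a preorder is a standard device. Our recursion is related to the step-by-step construction of p-morphisms from products of trees \cite{gs}, and the repetition of successors recalls the $\omega$-expansions of \cite{jw}. What we add is the use of all such maps as the domain of one first-order model. We have not seen this construction, or its consequence for constant domains, elsewhere.

Section~\ref{S:prel} fixes notation and Section~\ref{S:logic} presents $\IntCK$. Section~\ref{S:fo} contains the whole proof of the main result, Theorem~\ref{T:main}, and Section~\ref{S:concl} discusses it. For readers who prefer the axiomatic definition of $\IntCK$, the appendix reproves the completeness of the Hilbert system. Section~\ref{S:fo} does not depend on it.

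\section{Preliminaries}\label{S:prel}

We reason classically and use the axiom of choice. For a preorder $(W,\leq)$ we put $\up w:=\{v\mid w\leq v\}$, and we write $Up(W)$ for the set of upward-closed subsets of $W$. For a binary relation $R$ we put $R[w]:=\{v\mid w\mathrel{R}v\}$.

Let $\kappa$ be an infinite cardinal. A map $I\to J$ is \emph{$\kappa$-to-one} if every element of $J$ has exactly $\kappa$ preimages; in particular, such a map is onto. If $|I|=\kappa$ and $0<|J|\leq\kappa$, a $\kappa$-to-one map exists, because $|\kappa\times J|=\kappa$. By permuting $I$ we can also prescribe its value at one given point.

We write $\kappa^{<\omega}$ for the tree of finite sequences of elements of $\kappa$, ordered by the prefix relation $\sqsubseteq$. Its root is $\Lambda$, and the children of $t$ are the sequences $ti$ with $i\in\kappa$.

\section{The logic $\IntCK$}\label{S:logic}

\subsection{Language and semantics}

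The language $\mathcal{L}$ is built from a countable set $Var$ of variables and the constants $\top,\bot$ by five binary connectives: the \emph{propositional} ones $\wedge,\vee,\to$ and the \emph{conditionals} $\boxto,\diamondto$. Unless restricted, $\ast$ ranges over all five. The symbols $\neg$ and $\leftrightarrow$ are the usual abbreviations.

\begin{definition}
A \emph{Chellas model} $\mathcal{M}=(W,\leq,R,V)$ consists of a non-empty preorder $(W,\leq)$, a valuation $V:Var\to Up(W)$, and a binary relation $R_X$ on $W$ for each $X\subseteq W$, such that whenever $w\mathrel{R_X}v$:
\begin{align}
&\text{for every }w'\geq w\text{ there is a }v'\geq v\text{ with }w'\mathrel{R_X}v';\tag{c1}\label{c1}\\
&\text{for every }v'\geq v\text{ there is a }w'\geq w\text{ with }w'\mathrel{R_X}v'.\tag{c2}\label{c2}
\end{align}
\end{definition}

We state the truth conditions as operations on $Up(W)$. Let $X\wedge Y:=X\cap Y$, $X\vee Y:=X\cup Y$, and
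\begin{align*}
X\to Y&:=\{w\mid X\cap\up w\subseteq Y\},\\
X\boxto Y&:=\{w\mid R_X[w']\subseteq Y\text{ for all }w'\geq w\},\\
X\diamondto Y&:=\{w\mid R_X[w]\cap Y\neq\emptyset\}.
\end{align*}
These sets are upward-closed, the last one by \eqref{c1}. Truth sets are given by
\[
\|p\|:=V(p),\qquad\|\top\|:=W,\qquad\|\bot\|:=\emptyset,\qquad\|\psi\ast\chi\|:=\|\psi\|\ast\|\chi\|.
\]
For $\Gamma,\Delta\subseteq\mathcal{L}$, a world \emph{satisfies} $(\Gamma,\Delta)$ if it lies in $\|\phi\|$ for all $\phi\in\Gamma$ and for no $\phi\in\Delta$. We write $\Gamma\models_{\IntCK}\Delta$ if no world of any Chellas model satisfies $(\Gamma,\Delta)$.

\subsection{Axiomatization}

The Hilbert system of \cite{olk} adds the following schemes to intuitionistic propositional logic. Here $\Box\psi$ and $\Diamond\psi$ stand for $\phi\boxto\psi$ and $\phi\diamondto\psi$, with the same arbitrary $\phi$ throughout.
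\[
\begin{array}{ll@{\qquad}ll}
\text{(A1)}&(\Box\psi\wedge\Box\chi)\leftrightarrow\Box(\psi\wedge\chi)&\text{(A4)}&(\Diamond\psi\to\Box\chi)\to\Box(\psi\to\chi)\\
\text{(A2)}&(\Diamond\psi\wedge\Box\chi)\to\Diamond(\psi\wedge\chi)&\text{(A5)}&\Box\top\\
\text{(A3)}&\Diamond(\psi\vee\chi)\leftrightarrow(\Diamond\psi\vee\Diamond\chi)&\text{(A6)}&\neg\Diamond\bot
\end{array}
\]
The rules are modus ponens and replacement: from $\phi\leftrightarrow\psi$ infer $(\phi\ast\chi)\leftrightarrow(\psi\ast\chi)$ and $(\chi\ast\phi)\leftrightarrow(\chi\ast\psi)$, for either conditional $\ast$. We write $\Gamma\vdash\phi$ if $\phi$ follows by modus ponens from $\Gamma$ and the theorems. A pair $(\Gamma,\Delta)$ is \emph{consistent} if $\Gamma\vdash\bigvee\Delta'$ holds for no finite $\Delta'\subseteq\Delta$.

\begin{theorem}[{\cite[Theorem 1]{olk}}]\label{T:ax}
A pair $(\Gamma,\Delta)$ is consistent iff some world of some Chellas model satisfies it.
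\end{theorem}

A proof is given in Appendix~\ref{A:ax}.

\section{Relation to first-order intuitionistic logic}\label{S:fo}

\subsection{The standard translation}

The first-order language has equality $\equiv$, unary predicates $\pO$, $\pS$ and $p$ for $p\in Var$, a binary predicate $\pE$, and a ternary predicate $\pR$. We abbreviate $\forall x(\pO x\to\alpha)$ by $(\forall x)_\pO\,\alpha$.

As in \cite{olk}, first-order intuitionistic logic is given by its \emph{Kripke sheaves} (see \cite{gss}). A sheaf consists of a preorder $\sqsubseteq$ on a set of nodes, a classical structure with non-empty domain $A_t$ at each node $t$, and homomorphisms $a\mapsto a|_u$ from $A_t$ to $A_u$ for $t\sqsubseteq u$. For $a\in A_t$ and $t\sqsubseteq u\sqsubseteq u'$ one requires $a|_t=a$ and $(a|_u)|_{u'}=a|_{u'}$.

We write $t\Vdash\alpha$ for forcing, putting elements of $A_t$ in place of free variables. Atoms and $\wedge,\vee,\exists$ are evaluated at $t$, with $\equiv$ read as identity. The clauses for $\to$ and $\forall$ range over all $u\sqsupseteq t$, each parameter $a$ being replaced by $a|_u$. Forcing persists along $\sqsubseteq$. Elements satisfying $\pO$ are called \emph{objects}, and those satisfying $\pS$ are called \emph{sets}. A \emph{constant-domain model} is a sheaf in which all domains coincide and all the homomorphisms are identities.

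For sets $\Phi,\Psi$ of formulas, $\Phi\models_{fo}\Psi$ means that no node of any sheaf, under any assignment, forces all members of $\Phi$ and no member of $\Psi$. Restricting to constant-domain models gives $\Phi\models_{cd}\Psi$.

To each connective we attach a formula:
\begin{align*}
C_\ast(x,y,z)&:=\pE xy\ast\pE xz\qquad(\ast\in\{\wedge,\vee,\to\}),\\
C_{\boxto}(x,y,z)&:=\forall x'(\pR xyx'\to\pE x'z),\\
C_{\diamondto}(x,y,z)&:=\exists x'(\pR xyx'\wedge\pE x'z).
\end{align*}
The theory $Th$ of \cite{olk} consists of the following sentences, for all $p\in Var$ and all five connectives $\ast$:
\begin{gather}
\forall x(\pS x\vee\pO x),\qquad\forall x\neg(\pS x\wedge\pO x),\qquad\forall x(px\to\pO x),\tag{Th1--3}\\
\forall x\forall y(\pE xy\to\pO x\wedge\pS y),\tag{Th4}\\
\forall x\forall y\forall z(\pR xyz\to\pO x\wedge\pS y\wedge\pO z),\tag{Th5}\\
\exists y(\pS y\wedge\forall x(\pE xy\leftrightarrow px)),\tag{Th6}\\
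\exists y(\pS y\wedge(\forall x)_\pO\,\pE xy),\qquad\exists y(\pS y\wedge\forall x\neg\pE xy),\tag{Th7--8}\\
\forall y\forall z\bigl(\pS y\wedge\pS z\to\exists y'(\pS y'\wedge(\forall x)_\pO(\pE xy'\leftrightarrow C_\ast(x,y,z)))\bigr),\tag{Th9--11}\\
\forall y\forall z\bigl(\pS y\wedge\pS z\wedge(\forall x)_\pO(\pE xy\leftrightarrow\pE xz)\to y\equiv z\bigr).\tag{Th12}
\end{gather}
The standard translation sends $p$ to $ST_x(p):=px$, fixes $\top$ and $\bot$, and commutes with the propositional connectives. For the conditionals,
\begin{align*}
ST_x(\psi\boxto\chi)&:=\exists y\bigl(K_\psi(y)\wedge\forall x'(\pR xyx'\to ST_{x'}(\chi))\bigr),\\
ST_x(\psi\diamondto\chi)&:=\exists y\bigl(K_\psi(y)\wedge\exists x'(\pR xyx'\wedge ST_{x'}(\chi))\bigr),
\end{align*}
where $K_\psi(y):=\pS y\wedge(\forall z)_\pO(\pE zy\leftrightarrow ST_z(\psi))$ and $x,x',y,z$ are distinct. Only $x$ can be free in $ST_x(\phi)$. We write $ST_a(\phi)$ when it is assigned the value $a$.

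Call $s\in A_t$ a \emph{code} of $\phi$ at $t$ if $t\Vdash K_\phi(s)$. This means that $s$ is a set and that
\begin{equation}\label{E:code}
u\Vdash\pE(b,s|_u)\iff u\Vdash ST_b(\phi)\qquad\text{for all }u\sqsupseteq t\text{ and all objects }b\in A_u.
\end{equation}

\begin{lemma}\label{L:codes}
Suppose that every node of a sheaf forces $Th$.
\begin{enumerate}
\item Each $\phi$ has exactly one code $[\phi]_t$ at each node $t$, and $[\phi]_t|_u=[\phi]_u$ for $u\sqsupseteq t$.
\item Let $a\in A_t$. If $a$ is an object or $\ast$ is a conditional, then
\[
t\Vdash ST_a(\psi\ast\chi)\iff t\Vdash C_\ast(a,[\psi]_t,[\chi]_t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Codes are unique by (Th12), and they persist. So in Part 1 only existence needs proof.

We first prove Part 2 for any $\psi,\chi$ that have codes at all nodes. For propositional $\ast$ it follows from \eqref{E:code}, since each $a|_u$ is an object. If $\ast$ is a conditional, then $[\psi]_t$ is the unique value of $y$ for which $t$ forces $K_\psi(y)$. With this value, the second conjunct of $ST_a(\psi\ast\chi)$ differs from $C_\ast(a,[\psi]_t,[\chi]_t)$ only in having $ST_{x'}(\chi)$ in place of $\pE(x',[\chi]_t)$. The guard $\pR$ makes $x'$ an object by (Th5), so \eqref{E:code} applies again.

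Existence now follows by induction. Axioms (Th6--8) give codes of $p$, $\top$ and $\bot$. The set that (Th9--11) provides at $t$ for $[\psi]_t$ and $[\chi]_t$ is a code of $\psi\ast\chi$, by Part 2 at the nodes $u\sqsupseteq t$.
\end{proof}

\subsection{From sheaves to Chellas models}

\begin{proposition}\label{P:easy}
Suppose that every node of a sheaf forces $Th$. There is a Chellas model whose worlds are the pairs $(t,a)$ with $a\in A_t$, and in which $(t,a)\in\|\phi\|$ iff $t\Vdash ST_a(\phi)$.
\end{proposition}
\begin{proof}
Put $\langle\phi\rangle:=\{(t,a)\mid t\Vdash ST_a(\phi)\}$ and $V(p):=\langle p\rangle$. Let the worlds above $(t,a)$ be the pairs $(u,a|_u)$ with $u\sqsupseteq t$. Define
\[
(t,a)\mathrel{R_{\langle\phi\rangle}}(u,b)\quad:\Longleftrightarrow\quad t=u\text{ and }t\Vdash\pR(a,[\phi]_t,b),
\]
and let $R_X$ be empty if $X$ is not of the form $\langle\phi\rangle$. This is well defined, because by \eqref{E:code} the code $[\phi]_t$ depends only on $\langle\phi\rangle$. By persistence, $(t,a)\mathrel{R_X}(t,b)$ implies $(u,a|_u)\mathrel{R_X}(u,b|_u)$ for all $u\sqsupseteq t$. This gives both \eqref{c1} and \eqref{c2}.

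We show $\|\phi\|=\langle\phi\rangle$ by induction. For variables, constants and propositional connectives the clauses of the two semantics coincide. By Lemma~\ref{L:codes}.2, (Th5) and \eqref{E:code}, we have $(t,a)\in\langle\psi\boxto\chi\rangle$ iff
\[
u\Vdash\pR(a|_u,[\psi]_u,b)\text{ implies }(u,b)\in\langle\chi\rangle,\quad\text{for all }u\sqsupseteq t\text{ and }b\in A_u.
\]
This says that $(t,a)\in\langle\psi\rangle\boxto\langle\chi\rangle$. For the same reasons, $(t,a)\in\langle\psi\diamondto\chi\rangle$ iff $t\Vdash\pR(a,[\psi]_t,b)$ for some $b$ with $(t,b)\in\langle\chi\rangle$. This says that $(t,a)\in\langle\psi\rangle\diamondto\langle\chi\rangle$.
\end{proof}

\subsection{From Chellas models to sheaves}

Fix any Chellas model $\mathcal{M}=(W,\leq,R,V)$ and an infinite cardinal $\kappa\geq|W|$. Let $T:=\kappa^{<\omega}$.

\begin{definition}
A map $a:T\to W$ is \emph{generic} if, for every $t\in T$, the assignment $i\mapsto a(ti)$ is a $\kappa$-to-one map from $\kappa$ onto $\up a(t)$. The set of generic maps is denoted by $G$.
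\end{definition}

A generic map is monotone, and it satisfies
\begin{equation}\label{E:up}
\{a(u)\mid u\sqsupseteq t\}=\up a(t).
\end{equation}
The repetitions leave room for a second map to choose among the $R_X$-successors of each value of $a$. This is the point of the next lemma.

\begin{lemma}\label{L:lift}
Let $t\in T$ and $v\in W$.
\begin{enumerate}
\item There is a $b\in G$ with $b(t)=v$.
\item If $a\in G$ and $a(t)\mathrel{R_X}v$, then $b$ can be chosen so that, in addition, $a(u)\mathrel{R_X}b(u)$ for all $u\sqsupseteq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) Define $b$ by recursion, starting with $b(\Lambda):=v$. Given $b(u)$, let $i\mapsto b(ui)$ be any $\kappa$-to-one map onto $\up b(u)$, subject to $b(ui)=v$ if $ui\sqsubseteq t$. This prescribes at most one value, and does so only when $b(u)=v$.

(Part 2) Use the same recursion, but at the nodes $u\sqsupseteq t$ maintain $a(u)\mathrel{R_X}b(u)$ as follows. For $w\geq a(u)$ put
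\[
I_w:=\{i\in\kappa\mid a(ui)=w\},\qquad J_w:=R_X[w]\cap\up b(u).
\]
As $a$ is generic, the sets $I_w$ partition $\kappa$ into parts of size $\kappa$. By \eqref{c1} each $J_w$ is non-empty, and by \eqref{c2} the sets $J_w$ cover $\up b(u)$. Let $i\mapsto b(ui)$ map each $I_w$ onto $J_w$ in a $\kappa$-to-one way. Then $a(ui)\mathrel{R_X}b(ui)$ for all $i$, and the whole map is $\kappa$-to-one onto $\up b(u)$.
\end{proof}

\begin{definition}
The constant-domain model $\mathcal{M}^\sharp$ has the frame $(T,\sqsubseteq)$. Its domain is the disjoint union of $G$, which interprets $\pO$, and $Up(W)$, which interprets $\pS$. For $a,b\in G$ and $X\in Up(W)$ we put
\begin{align*}
t\Vdash p(a)&\iff a(t)\in V(p),\\
t\Vdash\pE(a,X)&\iff a(t)\in X,\\
t\Vdash\pR(a,X,b)&\iff a(u)\mathrel{R_X}b(u)\text{ for all }u\sqsupseteq t.
\end{align*}
These predicates hold of no other tuples.
\end{definition}

The first two predicates persist because generic maps are monotone, and the third persists by definition. Lemma~\ref{L:lift}.2 gives the non-trivial inclusion in
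\begin{equation}\label{E:succ}
\{b(t)\mid t\Vdash\pR(a,X,b)\}=R_X[a(t)].
\end{equation}

\begin{lemma}\label{L:ops}
For all $t\in T$, $a\in G$, $X,Y\in Up(W)$ and every connective $\ast$,
\[
t\Vdash C_\ast(a,X,Y)\iff a(t)\in X\ast Y.
\]
\end{lemma}
\begin{proof}
This is immediate for $\wedge$ and $\vee$. For $\to$, the left side says that $a(u)\in X$ implies $a(u)\in Y$ for all $u\sqsupseteq t$. By \eqref{E:up} this means $X\cap\up a(t)\subseteq Y$. For $\diamondto$, the left side says, by \eqref{E:succ}, that $R_X[a(t)]$ meets $Y$. For $\boxto$, it says, by \eqref{E:succ}, that $R_X[a(u)]\subseteq Y$ for all $u\sqsupseteq t$. By \eqref{E:up} this means $R_X[w]\subseteq Y$ for all $w\geq a(t)$.
\end{proof}

\begin{proposition}\label{P:hard}
Every node of $\mathcal{M}^\sharp$ forces $Th$. Moreover, for all $t\in T$, $a\in G$ and $\phi\in\mathcal{L}$,
\[
t\Vdash ST_a(\phi)\iff a(t)\in\|\phi\|.
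\]
\end{proposition}
\begin{proof}
Axioms (Th1--5) hold by construction. The sets $V(p)$, $W$ and $\emptyset$ witness (Th6--8). For sets $X$ and $Y$, Lemma~\ref{L:ops} shows that $X\ast Y$ witnesses (Th9--11). If $t$ forces the antecedent of (Th12) for $X$ and $Y$, then $a(t)\in X\iff a(t)\in Y$ for all $a\in G$. Hence $X=Y$ by Lemma~\ref{L:lift}.1.

The equivalence is proved by induction on $\phi$. For variables and constants it holds by definition. If it holds for $\psi$ and $\chi$, then by \eqref{E:code} their codes at every node are $\|\psi\|$ and $\|\chi\|$. Lemmas~\ref{L:codes}.2 and~\ref{L:ops} then give
\[
t\Vdash ST_a(\psi\ast\chi)\iff t\Vdash C_\ast(a,\|\psi\|,\|\chi\|)\iff a(t)\in\|\psi\ast\chi\|.\qedhere
\]
\end{proof}

We arrive at the main result. The equivalence of its first two statements is \cite[Theorem 2]{olk}.

\begin{theorem}\label{T:main}
For all $\Gamma,\Delta\subseteq\mathcal{L}$ and every individual variable $x$, the following are equivalent:
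\begin{enumerate}
\item[(i)] $\Gamma\models_{\IntCK}\Delta$;
\item[(ii)] $Th\cup\{ST_x(\phi)\mid\phi\in\Gamma\}\models_{fo}\{ST_x(\psi)\mid\psi\in\Delta\}$;
\item[(iii)] $Th\cup\{ST_x(\phi)\mid\phi\in\Gamma\}\models_{cd}\{ST_x(\psi)\mid\psi\in\Delta\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (ii) fails at a node $t$ of some sheaf, with $x$ assigned the value $a$. Discard the nodes that are not above $t$. Forcing at the remaining nodes is unchanged, and all of them force $Th$. The world $(t,a)$ of Proposition~\ref{P:easy} then satisfies $(\Gamma,\Delta)$. So (i) implies (ii).

Constant-domain models are sheaves, so (ii) implies (iii).

Finally, suppose that a world $w$ of $\mathcal{M}$ satisfies $(\Gamma,\Delta)$. By Lemma~\ref{L:lift}.1 there is an $a\in G$ with $a(\Lambda)=w$. By Proposition~\ref{P:hard}, (iii) fails at the root of $\mathcal{M}^\sharp$ when $x$ is assigned the value $a$. So (iii) implies (i).
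\end{proof}

\section{Conclusion, discussion, and future work}\label{S:concl}

The difficult direction of the embedding theorem comes down to the identities \eqref{E:up} and \eqref{E:succ}. The confluence conditions enter through two facts about the sets $J_w$ of Lemma~\ref{L:lift}: they are non-empty, and they cover $\up b(u)$. Since the construction applies to every Chellas model and treats all formulas at once, infinite $\Gamma$ and $\Delta$ need no separate argument.

Statement (iii) strengthens the original result. The scheme $\forall x(\alpha\vee\beta)\to(\alpha\vee\forall x\beta)$, with $x$ not free in $\alpha$, and the decidability of equality hold in all constant-domain models. Adding them to intuitionistic logic therefore yields no new consequences between translated formulas over $Th$. The construction also applies to birelational models of $\mathsf{IK}$. One omits the sets and uses \eqref{E:up} and \eqref{E:succ} directly in the induction on formulas.

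Like the original proof, ours is classical and uses choice. It does not provide the constructive proof asked for in the conclusion of \cite{olk}. Another natural question is whether generic maps also shorten the proof of the Nelsonian embedding theorem of \cite{olk2}.

\appendix
\section{Proof of Theorem \ref{T:ax}}\label{A:ax}

This is the canonical model argument of \cite{fs,simpson,olk}, with its existence claims collected in one lemma. We keep the notation $\Box,\Diamond$ for a fixed antecedent $\phi$.

\emph{Soundness.} Intuitionistic logic is sound because truth sets are upward-closed. Replacement preserves validity because the connectives act on truth sets. All of (A1)--(A6) except (A4) can be read off the truth conditions. For (A4), let $w\in\|\Diamond\psi\to\Box\chi\|$ and $w\leq w'\mathrel{R_{\|\phi\|}}v\leq v'\in\|\psi\|$. By \eqref{c2} there is a $w''\geq w'$ with $w''\mathrel{R_{\|\phi\|}}v'$. Then $w''$ satisfies $\Diamond\psi$, hence $\Box\chi$, so $v'\in\|\chi\|$. Thus $w\in\|\Box(\psi\to\chi)\|$. It follows that satisfiable pairs are consistent.

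\emph{Completeness.} A \emph{theory} is a set closed under $\vdash$. It is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions. By the usual Lindenbaum argument, every consistent $(\Gamma,\Delta)$ is \emph{separated} by a prime theory, that is, by one containing $\Gamma$ and disjoint from $\Delta$.

Both $\Box$ and $\Diamond$ are monotone. Indeed, if $\vdash\psi\to\chi$, apply replacement to $\psi\leftrightarrow(\psi\wedge\chi)$ and to $(\psi\vee\chi)\leftrightarrow\chi$, and use (A1) and (A3). For a prime theory $\Gamma$ put
\[
\Gamma^\Box:=\{\psi\mid\Box\psi\in\Gamma\},\qquad\Gamma^\Diamond:=\{\psi\mid\Diamond\psi\in\Gamma\}.
\]
By (A1), (A5) and monotonicity, $\Gamma^\Box$ is a theory. By (A3) and (A6), the complement of $\Gamma^\Diamond$ contains $\bot$ and is closed under $\vee$. For prime $\Gamma,\Theta$, let $\Gamma\mathrel{R_\phi}\Theta$ mean that $\Gamma^\Box\subseteq\Theta\subseteq\Gamma^\Diamond$.

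\begin{lemma}\label{L:exist}
Let $\Gamma$ be a prime theory.
\begin{enumerate}
\item Every theory $\Xi\subseteq\Gamma^\Diamond$ extends to a prime $\Theta$ with $\Gamma\mathrel{R_\phi}\Theta$.
\item For every prime $\Theta\supseteq\Gamma^\Box$ there is a prime $\Gamma'\supseteq\Gamma$ with $\Gamma'\mathrel{R_\phi}\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) It suffices to separate $(\Xi\cup\Gamma^\Box,\ \mathcal{L}\setminus\Gamma^\Diamond)$. If this pair were inconsistent, we would have $\vdash(\psi\wedge\chi)\to\theta$ with $\psi\in\Xi$, $\chi\in\Gamma^\Box$ and $\theta\notin\Gamma^\Diamond$. But (A2) gives $\Diamond(\psi\wedge\chi)\in\Gamma$, so $\Diamond\theta\in\Gamma$ by monotonicity, a contradiction.

(Part 2) It suffices to separate $(\Gamma\cup\{\Diamond\psi\mid\psi\in\Theta\},\ \{\Box\theta\mid\theta\notin\Theta\})$. Suppose this pair is inconsistent. Let $\psi\in\Theta$ be the conjunction of the finitely many $\psi_j$ involved, and $\theta\notin\Theta$ the disjunction of the finitely many $\theta_k$. By monotonicity, $\Gamma\vdash\Diamond\psi\to\Box\theta$. Now (A4) gives $\psi\to\theta\in\Gamma^\Box\subseteq\Theta$, so $\theta\in\Theta$, a contradiction.
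\end{proof}

Assume that $(\Gamma,\Delta)$ is consistent. Let $W$ be the set of prime theories, ordered by inclusion. Let $\widehat\phi$ be the set of those containing $\phi$, and put $V(p):=\widehat p$. Put $R_{\widehat\phi}:=R_\phi$, and let all other $R_X$ be empty. If $\widehat\phi=\widehat\psi$, then $\vdash\phi\leftrightarrow\psi$ by separation, so $R_\phi=R_\psi$ by replacement. The definition is therefore unambiguous. Conditions \eqref{c1} and \eqref{c2} follow from Parts 1 and 2 of Lemma~\ref{L:exist}, respectively.

We show by induction that every formula $\theta$ has $\|\theta\|=\widehat\theta$. The cases without conditionals are as in intuitionistic logic. Assume the claim for $\phi$ and $\chi$, so that $R_{\|\phi\|}=R_\phi$, and let $\Pi\in W$.
\begin{itemize}
\item If $\Box\chi\in\Pi$ and $\Pi\subseteq\Pi'\mathrel{R_\phi}\Theta$, then $\chi\in\Theta$. If $\Box\chi\notin\Pi$, separate $(\Pi^\Box,\{\chi\})$ by a prime $\Theta$. Lemma~\ref{L:exist}.2 gives a $\Pi'\supseteq\Pi$ with $\Pi'\mathrel{R_\phi}\Theta$, and $\chi\notin\Theta$.
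\item If $\Pi\mathrel{R_\phi}\Theta$ and $\chi\in\Theta$, then $\Diamond\chi\in\Pi$. If $\Diamond\chi\in\Pi$, the theory generated by $\chi$ lies in $\Pi^\Diamond$ by monotonicity. Lemma~\ref{L:exist}.1 gives a $\Theta$ with $\Pi\mathrel{R_\phi}\Theta$ and $\chi\in\Theta$.
\end{itemize}
Hence any prime theory separating $(\Gamma,\Delta)$ is a world that satisfies it. \qed

\begin{thebibliography}{99}
\bibitem{chellas} B.~F. Chellas. Basic conditional logic. \emph{Journal of Philosophical Logic} 4 (1975), 133--153.
\bibitem{cl} I.~Ciardelli and X.~Liu. Intuitionistic conditional logics. \emph{Journal of Philosophical Logic} 49 (2020), 807--832.
\bibitem{dg} T.~Dalmonte and M.~Girlando. A proof-theoretic view of basic intuitionistic conditional logic. In \emph{TABLEAUX 2025}, Springer, 354--373. Extended version: arXiv:2507.02767.
\bibitem{ewald} W.~B. Ewald. Intuitionistic tense and modal logic. \emph{Journal of Symbolic Logic} 51 (1986), 166--179.
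\bibitem{fs} G.~Fischer Servi. Axiomatizations for some intuitionistic modal logics. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 42 (1984), 179--194.
\bibitem{gs} D.~Gabbay and V.~Shehtman. Products of modal logics, part 1. \emph{Logic Journal of the IGPL} 6 (1998), 73--146.
\bibitem{gss} D.~Gabbay, V.~Shehtman and D.~Skvortsov. \emph{Quantification in Nonclassical Logic}, vol.~1. Elsevier, 2009.
\bibitem{gms} J.~de Groot, J.~Marcos and R.~Stefanes. Intuitionistic K is a bisimulation-invariant fragment of intuitionistic first-order logic. arXiv:2606.31879, 2026.
\bibitem{jw} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In \emph{CONCUR '96}, Springer, 263--277.
\bibitem{olk} G.~K. Olkhovikov. An intuitionistically complete system of basic intuitionistic conditional logic. arXiv:2306.10402, 2023.
\bibitem{olk2} G.~K. Olkhovikov. Conditional reasoning and the shadows it casts onto the first-order logic: the Nelsonian case. arXiv:2411.08786, 2024.
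\bibitem{simpson} A.~K. Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.
\bibitem{weiss} Y.~Weiss. Basic intuitionistic conditional logic. \emph{Journal of Philosophical Logic} 48 (2019), 447--469.
\end{thebibliography}

\end{document}
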